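\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[textwidth=6.1in,textheight=8.9in,centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}

\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\holim}{\operatorname*{holim}}
\newcommand{\THH}{\operatorname{THH}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\TP}{\operatorname{TP}}
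\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\bS}{\mathbb S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\one}{\mathbf 1}
\newcommand{\rh}{\mathrm h}
\newcommand{\rt}{\mathrm t}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\Rc}{R_{\mathrm{cyc}}}

\begin{document}
\title[The Tambara functor of quasiregular semiperfectoid THH]
{The $RO(C_{p^n})$-graded Tambara functor of quasiregular semiperfectoid THH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the $RO(C_{p^n})$-graded Tambara functor and the cyclotomic
restriction of $\THH(S;\Z_p)$ for every prime $p$ and every perfectoid
ring $S$. The same formulas hold for every quasiregular semiperfectoid
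ring that is $p$-torsionfree, or killed by a power of $p$, or
$p$-completely flat over a perfectoid ring. The main step is a closed
formula for the graded norms on homotopy fixed points, in terms of the
$\delta$-structure and the divided Frobenius on prismatic cohomology.
This formula holds for all quasiregular semiperfectoid rings.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Fix a prime $p$, an integer $n\ge0$, and a quasiregular semiperfectoid
ring $S$ \cite[Definition~4.20]{BMS2}. Write
\[
X=X_S=\THH(S;\Z_p),\qquad \pi_U^HX=[\bS^U,X]^H,\qquad
A=\pi_0\TC^-(S;\Z_p).
\]
The ring $A$ is the Nygaard-completed prismatic cohomology of $S$. It is a
$\delta$-ring with Frobenius $\varphi$, Nygaard filtration $\cN^a$, and
divided Frobenius maps $\varphi_a:\cN^a\to A$. We set $\cN^a=A$ for $a\le0$.
Choose a $p$-torsionfree perfectoid ring $R$ mapping to $S$ and a generator
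$\xi$ of $\ker(\theta:\Ainf(R)\to R)$, normalized as in
Lemma~\ref{lem:xi}. Put
\[
\xi_j=\varphi^j(\xi),\qquad d_r=\xi_1\cdots\xi_r,\qquad
\delta_a(x)=\delta(x)-\delta(\xi_0^a)\varphi_a(x)\quad(a\ge0,\ x\in\cN^a),
\]
with $d_r=1$ for $r\le0$. Consider the condition
\begin{equation}\tag{$*$}\label{star}
d_n\text{ is a nonzerodivisor in }A.
\end{equation}
It says that $X^{tC_{p^n}}$ has no odd homotopy groups
(Proposition~\ref{prop:finite}), so it does not depend on $R$ or $\xi$.

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $S$ be a quasiregular semiperfectoid ring.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Suppose that $S$ is $p$-completely flat over a perfectoid ring
(for instance, that $S$ is perfectoid), or that $S$ is $p$-torsionfree, or
that $p$ is nilpotent in $S$. More generally, suppose that \eqref{star}
holds. Then the $RO(C_{p^n})$-graded Tambara functor of $X_S$ is given by
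explicit formulas in $(A,\cN^\bullet,\varphi_\bullet,\delta)$.
If $V$ is a virtual complex representation with
$\dim_{\mathbb C}V^{C_{p^i}}=a_i$, then $\pi_V^{C_{p^n}}X_S$ and
$\pi_{V-1}^{C_{p^n}}X_S$ are the kernel and the cokernel of
\[
\bigoplus_{i=0}^n\cN^{a_i}/d_{n-i}\cN^{a_i+1}\longrightarrow
\bigoplus_{i=0}^{n-1}A/d_{n-i},\qquad
(x_i)\longmapsto\bigl(x_i-\varphi_{a_{i+1}}(x_{i+1})\bigr).
\]
The groups in all degrees are in Proposition~\ref{prop:groups}.
Products, restrictions, transfers and Weyl actions are in
Proposition~\ref{prop:green}, norms in Propositions~\ref{prop:natural}
and~\ref{prop:shifted}, and cyclotomic restriction in
Proposition~\ref{prop:cyc}. Proposition~\ref{prop:arbitrary} carries
these operations to all representation degrees.

\item With no further hypothesis on $S$, the norm from $C_{p^h}$ to
$C_{p^{h+1}}$ on the Borel completion of $X_S$, in a complex degree of
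dimension $a\ge0$ and for $h<n$, is the map
\[
\cN^a/d_h\cN^{a+1}\longrightarrow\cN^{pa}/d_{h+1}\cN^{pa+1},\qquad
x\longmapsto\nu\cdot\bigl(x^p+(p-\xi_{h+1})\,\delta_a(x)\bigr).
\]
The unit $\nu$ comes from $\Ainf(R)$ and depends only on the degree.
Theorem~\ref{thm:borel} gives $\nu$, and also treats $a<0$.
\end{enumerate}
\end{theorem}

The closest earlier result is Zhang's \cite[Theorem~1.1]{Zhang}, which
computes this Tambara functor when $S$ is a perfect $\F_p$-algebra or a
$p$-torsionfree perfectoid ring. It uses a comparison with
$H\underline\Z$ in the first case and the injectivity of the geometric
fixed-point maps in the second. Theorem~\ref{thm:main} treats all perfectoid
rings by one set of formulas (Corollary~\ref{cor:perfectoid}). It also
covers every quasiregular semiperfectoid ring that is quasisyntomic over
$\Z_p$, over $\Z/p^k$, or over a perfectoid ring. Examples are
$\mathcal O_{\mathbb C_p}/p^k$, $\F_p[x^{1/p^\infty}]/(x)$ and
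$\mathcal O_{\mathbb C_p}\langle x^{1/p^\infty}\rangle/(x)$.
For such rings, geometric fixed points need not detect norms
(Example~\ref{ex:cyclotomic}).

The new ingredient is part (ii). Sulyma \cite[Theorem~1.9]{SulNew} computed the
representation-graded groups of $\TC^-$ and $\TP$ for relatively
quasiregular semiperfectoid algebras. He left their norms open, noting that
the units are hard to determine even for perfectoid rings
\cite[Section~1.3.3]{SulNew}. Part (ii) answers this question in complex
degrees for absolute $\THH$. We do not treat $\THH$ relative to a general
spherical lift. The proof lifts $S$ to a $p$-torsionfree ring and identifies
the norm modulo transfers with Frobenius, by induction on $h$ and a density
argument.

We do not prove \eqref{star} for every quasiregular semiperfectoid ring. It is
asserted in that generality in \cite[Section~3]{Rig}, with a reference to
\cite[Corollary~7.10(2)]{BMS2}. We have not been able to verify this outside
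the three cases of Proposition~\ref{prop:star}, and we do not use it.
Granting it, part (i) holds for all $S$.

Several other ingredients are due to others. In degree zero the formula in
(ii) reads $\varphi(x)-\xi_{h+1}\delta(x)$. This is the Witt vector norm of
Angeltveit and Borger \cite{Ang}, extended to prisms in \cite{SulPrisms}
(see also \cite{Mao}). The operation $\delta_a$ is the graded
$\delta$-structure of Antieau, Krause and Nikolaus \cite[Section~3]{AKN}.
The generators in Appendix~\ref{app:local} are those of
\cite{SulTF}, and the groups computed there follow from
\cite[Lemma~3.1]{Rig} and \cite[Theorem~1.9]{SulNew}. For the fixed points
in integer degrees see \cite{And}, and for $\F_p$ in representation degrees
see \cite{AG}. From \cite{Zhang,ZhangHZ} we take Tate compression, the
treatment of the sign representation and of Weyl actions, and the formula
for the norm of a boundary class, for which we give a proof by diagonals.

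\medskip
We now fix conventions. We use the following properties of the norm model
of $\THH$ \cite[Theorems~2.35, 4.6 and~4.7]{ABGHLM}. Their passage to the
$p$-completion is explained in \cite[Section~1]{Zhang}, and the argument
applies to any commutative ring.
\begin{enumerate}[label=(G\arabic*),leftmargin=*]
\item\label{G1} The $\T$-spectrum $X_S$ is a genuine commutative ring for
every finite cyclic $p$-group, naturally in $S$. There is a natural
equivalence of such rings $\Phi^{C_p}X_S\simeq X_S$. It induces the cyclotomic
Frobenius and the cyclotomic restriction $\Rc$.
\item\label{G2} For $K\le H\le G$ we have
$\Phi^KN_H^G\simeq N_{H/K}^{G/K}\Phi^K$. So $\Phi^K$ commutes with the norms of a
genuine commutative ring $Y$. The completions $Y\to F(E\cF_+,Y)$ are maps of such rings.
\item\label{G3} $\Rc N_e^{C_p}$ is the Adams operation $\psi^p$ induced by the
$p$th power map of $\T$ \cite[Remark~5.2]{SulNew}.
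\end{enumerate}

Let $\lambda^k$ be the character of $\T$ of weight $k$, and put
$\lambda_j=\lambda^{p^j}$ and $\lambda_{-1}=0$. The Euler class of $W$ is $e_W$.
We suppress complex-linear isomorphisms of representations, since they are
unique up to homotopy. For $p=2$ and $n\ge1$, the sign representation of
$C_{2^n}$ is $\sigma$, and $2\sigma=\lambda_{n-1}$.

\begin{definition}
For $\ba=(a_0,\dots,a_n)\in\Z^{n+1}$ put
\[
V(\ba)=\sum_{j=0}^na_j(\lambda_j-\lambda_{j-1}),\qquad\text{so that}\quad
\dim_{\mathbb C}V(\ba)^{C_{p^i}}=a_i.
\]
Define $\one_j$ by $V(\one_j)=\lambda_j$. The \emph{natural} selected degrees
of $C_{p^n}$ are $U=V(\ba)-\epsilon\sigma$ with $\epsilon\in\{0,1\}$, where
$\epsilon=0$ unless $p=2$ and $n\ge1$. The \emph{shifted} ones are the degrees $U-1$.
\end{definition}

For an actual representation $W$ we read $\pi_{V-W}^HY$ as
$[\bS^V,\bS^W\wedge Y]^H$. In a shifted degree the coordinate $\bS^1$ is kept
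outermost.

Section~\ref{sec:compression} recalls Tate compression, and
Section~\ref{sec:tambara} gives the Tambara functor.
Appendix~\ref{app:local} computes the local terms,
Appendix~\ref{app:norms} proves the norm formulas, and
Appendix~\ref{app:rings} verifies \eqref{star} and works out special cases.

\section{Tate compression}\label{sec:compression}

Let $G=C_{p^n}$. Let $\cF_i$ be the family of subgroups of $C_{p^i}$, with
$\cF_{-1}$ empty. For a $G$-spectrum $Y$ define
\[
Y^{\rh_i}=F\bigl(E\cF_{i+},\widetilde E\cF_{i-1}\wedge Y\bigr)\quad(0\le i\le n),
\qquad
Y^{\rt_i}=\widetilde E\cF_i\wedge Y^{\rh_i}\quad(0\le i<n).
\]
These are the \emph{vertices} and the \emph{edges}. The Borel completion is
$Y^\rh=Y^{\rh_0}$.

\begin{proposition}\label{prop:compression}
Suppose that all geometric fixed points of $Y$ are bounded below.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
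\item Each $Y^{\rt_i}$ is $\cF_{i+1}$-complete, and there is a natural equivalence
\[
Y\simeq\holim\bigl(Y^{\rh_0}\to Y^{\rt_0}\leftarrow Y^{\rh_1}\to\cdots
\to Y^{\rt_{n-1}}\leftarrow Y^{\rh_n}\bigr).
\]
\item Let $i<n$ and $\widehat Y=F(E\cF_{i+},Y)$. Then
$\widetilde E\cF_{i-1}\wedge\widehat Y\simeq Y^{\rh_i}$ and
$\widetilde E\cF_i\wedge\widehat Y\simeq Y^{\rt_i}$. Up to a universal sign,
the boundary map $\partial_i:Y^{\rt_i}\to\bS^1\wedge Y$ of the limit is
\[
\widetilde E\cF_i\wedge\widehat Y\longrightarrow
\bS^1\wedge E\cF_{i+}\wedge\widehat Y\simeq\bS^1\wedge E\cF_{i+}\wedge Y
\longrightarrow\bS^1\wedge Y.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is \cite[Proposition~2.1]{Zhang}. It rests on
\cite[Lemma~II.4.1 and Corollary~II.4.7]{NS}.

For (2), apply $F(E\cF_{i+},-)$ to the diagram. The terms up to $Y^{\rh_i}$ are
$\cF_i$-complete. The later terms restrict to zero on $C_{p^i}$. So $\widehat Y$
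is the limit of the part ending at $Y^{\rh_i}$. Smashing with
$\widetilde E\cF_{i-1}$ inverts the maps $Y^{\rh_j}\to Y^{\rt_j}$ for $j<i$ and
does not change $Y^{\rh_i}$. This gives the two equivalences. Cutting the
diagram at $Y^{\rt_i}$ therefore gives the isotropy separation square for
$\cF_i$, whose boundary map is the displayed composite.
\end{proof}

By \ref{G1}, the proposition applies to $Y=\bS^{-U}\wedge X$. The $G$-fixed
points of the $i$th vertex and edge are then
\[
(\bS^{-U^{C_{p^i}}}\wedge X)^{hC_{p^{n-i}}}\qquad\text{and}\qquad
(\bS^{-U^{C_{p^i}}}\wedge X)^{tC_{p^{n-i}}}.
\]
The $i$th vertex coordinate of $x\in\pi_U^GX$ is the image of $\Rc^i(x)$ in the
homotopy of $X^\rh$.

\section{The \texorpdfstring{$RO(C_{p^n})$}{RO(Cpn)}-graded Tambara functor}
\label{sec:tambara}

Except in Subsection~\ref{subsec:prism} and Theorem~\ref{thm:borel}, this
section assumes \eqref{star}. Together with Proposition~\ref{prop:star}, its
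results make up Theorem~\ref{thm:main}.

\subsection{Prismatic coefficients}\label{subsec:prism}

Put $\gr^a=\cN^a/\cN^{a+1}$. We use the following results.
\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item\label{P1} \cite[Theorems~7.1 and~7.2]{BMS2} The homotopy of $X_S$ is even.
The Nygaard filtration is complete and multiplicative, and
$\gr^a\cong\pi_{2a}X_S$ is $p$-completely flat over $S$. The module
$M=\pi_1(L_{S/R})^\wedge_p$ is $p$-completely flat over $S$, and there are
natural exact sequences
\[
0\to\gr^{a-1}\xrightarrow{\ \xi_0\ }\gr^a\to(\Gamma_S^aM)^\wedge_p\to0.
\]
\item\label{P2} \cite[Propositions~6.2 and~6.3]{BMS2} For perfectoid $S$ we have
$A=\Ainf(S)$ and $\cN^a=\xi_0^aA$ for $a\ge0$. Frobenius sends a generator of
$\pi_2\TC^-$ to a unit of $\pi_*\TP$.
\item\label{P3} \cite[Theorems~12.2 and~13.1]{BS} The ring $A$ is naturally a
$\delta$-ring. It is the Nygaard completion of the initial prism
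$(A^{\mathrm{nc}},(\xi_1))$ of $S$. The image of
$\varphi/\xi_1^a:\cN^aA^{\mathrm{nc}}\to A^{\mathrm{nc}}/\xi_1$ is the $a$th step of
the conjugate filtration. This filtration is exhaustive modulo $p$.
\end{enumerate}
The maps $\varphi_a$ are normalized in \eqref{eq:divided}. They are
multiplicative and satisfy $\varphi_1(\xi_0)=1$,
$\xi_1^a\varphi_a=\varphi$ for $a\ge0$, and $\varphi_a=\xi_1^{-a}\varphi$ for $a\le0$.
In particular
\begin{equation}\label{eq:delta}
p\,\delta_a(x)=\xi_0^{pa}\varphi_a(x)-x^p\qquad(a\ge0,\ x\in\cN^a).
\end{equation}

\begin{lemma}\label{lem:xi}
Every perfectoid ring receives a map from a $p$-torsionfree perfectoid ring $R$.
For any $p$-torsionfree perfectoid $R$, the generator $\xi$ can be chosen so that
$\xi_j\equiv p\pmod{\xi_i}$ for $0\le i<j\le n$.
\end{lemma}

\begin{proof}
Write the given ring as $W(k)/([\varpi]+pu)$, with $k$ perfect and
$\varpi$-complete and $u$ a unit. Let $k'$ be the $z$-adic completion of
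$k[z^{1/p^\infty}]$. Take $R=W(k')/([z]+pu)$ and send $z$ to $\varpi$. The ring $R$ is
$p$-torsionfree because $z$ is a nonzerodivisor in $k'$.

The map $\theta_{n+1}:\Ainf(R)\to W_{n+1}(R)$ has ghost components
$\theta\varphi^j$, $0\le j\le n$. Some generator $\xi$ maps to the Verschiebung of
$1$ \cite[Remark~3.11 and the proof of Lemma~3.12]{BMS1}. Then
$\xi_j\equiv p\pmod{\xi_0}$ for $1\le j\le n$. Now apply powers of $\varphi$.
\end{proof}

\begin{lemma}\label{lem:transversal}
Let $S$ be $p$-torsionfree, and let $i\ne j$ lie in $\{0,\dots,n\}$.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item The elements $p$ and $\xi_i$ are nonzerodivisors on $A$ and on $A/\xi_j$.
\item For $j\ge1$ we have $\xi_jA\cap\cN^m=\xi_j\cN^m$, and
$\bigcap_m(\xi_jA+\cN^m)=\xi_jA$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be $p$ or $\xi_j$ with $j\ge1$. Then $f$ acts as $p$ on each $\gr^a$,
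which is $p$-torsionfree. So $f$ is a nonzerodivisor on each $A/\cN^m$ and on
$A$, and $fA\cap\cN^m=f\cN^m$. If $x\in fy_m+\cN^m$ for all $m$, then $(y_m)$ is a
Cauchy sequence, so $x\in fA$. This proves (2) and its analogue for $p$.

By \ref{P1}, multiplication by $\xi_0$ is injective on $\gr^*$ and on
$\gr^*/p$. It is therefore injective on $A$ and on $A/p$. Since
$\xi_j\equiv\xi_0^{p^j}\pmod p$, the element $\xi_j$ is a nonzerodivisor on $A/p$.
Hence $p$ is one on $A/\xi_j$. If $i>j$, then $\xi_i$ acts as $p$ on $A/\xi_j$.
The case $i<j$ follows by exchanging the two nonzerodivisors.
\end{proof}

Applied to $R$, the lemma shows that $\Ainf(R)/\xi_0\cdots\xi_r$ embeds in
$\prod_{l\le r}\Ainf(R)/\xi_l$ for $r\le n$. So it is $p$-torsionfree, and
\begin{equation}\label{eq:xi-p}
\xi_j\equiv p\pmod{\xi_0d_{j-1}}\qquad(1\le j\le n).
\end{equation}

\subsection{Homotopy groups in representation degrees}

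\begin{definition}
Let $U=V(\ba)-\epsilon\sigma$. Put $A_n(U)=\gr^{a_n}$. For $i<n$ and $r=n-i$, put
\[
\begin{array}{lll}
A_i(U)=\cN^{a_i}/d_r\cN^{a_i+1},&T_i(U)=A/d_r&\text{if }\epsilon=0,\\[2pt]
A_i(U)=\cN^{a_i}/\xi_r\cN^{a_i},&T_i(U)=A/\xi_r&\text{if }\epsilon=1.
\end{array}
\]
Let $C_G(U)$ be the complex in degrees $0$ and $1$ given by
\[
\Delta_U:\bigoplus_{i=0}^nA_i(U)\longrightarrow\bigoplus_{i=0}^{n-1}T_i(U),
\qquad(\Delta_Ux)_i=x_i-\varphi_{a_{i+1}}(x_{i+1}).
\]
\end{definition}

\begin{proposition}\label{prop:groups}
For $G=C_{p^n}$ we have $\pi_U^GX=\ker\Delta_U$ and
$\pi_{U-1}^GX=\coker\Delta_U$.
\end{proposition}

\begin{proof}
For $\epsilon=0$, Proposition~\ref{prop:finite} shows that the vertices and edges
of $\bS^{-U}\wedge X$ have even homotopy. It also identifies their groups
$\pi_0^G$ and the maps between them with $C_G(U)$.

For $\epsilon=1$, let $H<G$ have index two. The cofiber sequence
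$(G/H)_+\to\bS^0\to\bS^\sigma$ exhibits each term with $i<n$ as the cofiber of a
transfer in degree $V(\ba)$. By Proposition~\ref{prop:finite} this transfer is
multiplication by $\xi_{n-i}$, which is injective by \eqref{star}. On the last
vertex $e_\sigma$ is an equivalence. So all terms are again even, and $e_\sigma$
maps $C_G(V(\ba))$ onto the resulting complex, which is $C_G(U)$.

In both cases the long exact sequence of Proposition~\ref{prop:compression}(1)
finishes the proof.
\end{proof}

Every degree in $RO(G)$ has the form $V-\epsilon\sigma$ or $V-\epsilon\sigma-1$
with $V$ a virtual complex representation. Put
$a_i=\dim_{\mathbb C}V^{C_{p^i}}$. For $r>0$ prime to $p$, the \emph{power map}
$z\mapsto z^r$ is a $p$-local equivalence
$\bS^{\lambda_j}\to\bS^{\lambda^{rp^j}}$. Its degree on $C_{p^l}$-fixed points is
$r$ for $l\le j$ and $1$ for $l>j$. A smash product of power maps and their
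inverses gives a $p$-local equivalence $g_V:\bS^{V(\ba)}\to\bS^V$. Pulling back
along $g_V$ extends Proposition~\ref{prop:groups} to all of $RO(G)$. Replacing $n$
by a smaller integer gives the groups of every subgroup.

\subsection{Products, restrictions, transfers, and Weyl actions}

We write $x=(x_i)$ for an element of a kernel and $[z]=\sum_i\partial_iz_i$ for
an element of a cokernel.

\begin{proposition}\label{prop:green}
Let $G=C_{p^n}$, and let $H<G$ have index $p$.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item The Euler class $e_{\lambda_j}$ multiplies the $i$th coordinate by $d_{j-i}$.
\item Products are $(xy)_i=x_iy_i$, $x[z]=[(x_iz_i)_i]$ and $[z][w]=0$. If both
factors have $\epsilon=1$, the $i$th coordinate is in addition multiplied by
$d_{n-1-i}$.
\item For $\epsilon=0$, restriction to $H$ drops the last coordinate and reduces
the others. Transfer from $H$ multiplies the $i$th coordinate by $\xi_{n-i}$ and
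appends a zero.
\item For $U=V-\sigma$ with $V=V(\ba)$, there are exact sequences
\begin{gather*}
0\to C_H(V)\xrightarrow{\tr}C_G(V)\to C_G(U)\to0,\\
0\to C_G(U)\xrightarrow{(d_{n-1-i})_i}C_G(V-\lambda_{n-1})
\xrightarrow{\res}C_H(V-2)\to0.
\end{gather*}
Their connecting maps are $\res:\pi_U^GX\to\pi_{V-1}^HX$ and
$\tr:\pi_{V-2}^HX\to\pi_{U-1}^GX$. The maps $\res:\pi_{U-1}^GX\to\pi_{V-2}^HX$ and
$\tr:\pi_{V-1}^HX\to\pi_U^GX$ vanish.
\item A generator of $G$ acts by $(-1)^\epsilon$ on the groups of every proper
subgroup in degrees $U$ and $U-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Parts (1) and (3) follow from Proposition~\ref{prop:finite}, since the diagram of
Proposition~\ref{prop:compression} is natural.

For (2), the maps from $X$ to the vertices are ring maps and the $\partial_i$ are
$X$-linear. A local class with $\epsilon=1$ is $e_\sigma$ times the class with the
same coordinate and $\epsilon=0$, and $e_\sigma^2=e_{\lambda_{n-1}}$. Shifted classes
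map to zero in the vertices, while natural degrees embed there. This gives
$[z][w]=0$, and also the two vanishing statements in (4).

For (5), the actions on $X$ and on $\bS^{V(\ba)}$ extend to the connected group
$\T$, and the generator acts on $\bS^\sigma$ by a reflection.

The sequences in (4) are induced on vertices and edges by
$(G/H)_+\to\bS^0\to\bS^\sigma$ and by its dual. They are short exact because all
terms are even. The boundary maps of these two cofiber sequences are restriction
and transfer up to sign, and the snake lemma computes them. The sign does not
matter, because both images are killed by $2$ by (5).
\end{proof}

\subsection{Norms}\label{subsec:norms}

Norms are transitive, so it is enough to treat $H=C_{p^h}<G=C_{p^{h+1}}$ with
$h<n$.

\subsubsection{Induced representations}

For $\ba\in\Z^{h+1}$, the representation $\Ind_H^GV(\ba)$ has fixed-point
dimensions
\[
I\ba=(pa_0,\dots,pa_h,a_h).
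\]
For $k\ge0$ put
\[
\Sigma_k=\{r:1\le r\le p^{k+1},\ p\nmid r,\ r\equiv1\ (\mathrm{mod}\ p^k)\},
\qquad\mu_k=\prod_{r\in\Sigma_k}r.
\]
Then $\Ind_H^G\lambda_j$ is the sum of the $\lambda^{rp^j}$ with $r\in\Sigma_{h-j}$,
together with a trivial summand $\lambda_{h+1}$ if $j=h$. The power maps for these
$r$ give an equivalence $g_\ba:\bS^{V(I\ba)}\to\bS^{\Ind V(\ba)}$. Its degree on
$G$-fixed points is $1$. On $C_{p^l}$-fixed points it is
\[
m_l(\ba)=\prod_{j=l}^h\mu_{h-j}^{a_j-a_{j+1}}\qquad(0\le l\le h),
\]
where $a_{h+1}=0$. We always pull norms back along $g_\ba$. This is compatible with
products, and $\Phi^{C_p}g_\ba=g_{(a_1,\dots,a_h)}$ for $h\ge1$. With $a_{-1}=0$, put
\[
\omega(\ba)=p^{a_h}\prod_{j=0}^h\xi_j^{a_{j-1}-pa_j}
\in\bigl(\Ainf(R)/\xi_{h+1}\bigr)[1/p].
\]
The $\xi_j$ with $j\le h$ are invertible in this ring because
$p\in(\xi_j,\xi_{h+1})$.

\subsubsection{Norms on homotopy fixed points}

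By Proposition~\ref{prop:finite}, the norm of $X^\rh$ in degree $V(\ba)$ is a map
\[
\Nm_\ba:\cN^{a_0}/d_h\cN^{a_0+1}\longrightarrow\cN^{pa_0}/d_{h+1}\cN^{pa_0+1}.
\]

\begin{theorem}\label{thm:borel}
Let $S$ be any quasiregular semiperfectoid ring, let $\ba\in\Z^{h+1}$, and put
$a=a_0$.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item If $a\ge0$, there is a unique unit
$\nu(\ba)\in\Ainf(R)/\xi_0\cdots\xi_{h+1}$ with
\[
\nu(\ba)\equiv m_l(\ba)\pmod{\xi_l}\quad(0\le l\le h),\qquad
\nu(\ba)\equiv\omega(\ba)\pmod{\xi_{h+1}}.
\]
We have $\delta_a(\cN^a)\subseteq\cN^{pa}$, and
\[
\Nm_\ba(x)=\nu(\ba)\bigl(x^p+(p-\xi_{h+1})\delta_a(x)\bigr)
=\nu(\ba)\bigl(\xi_0^{pa}\varphi_a(x)-\xi_{h+1}\delta_a(x)\bigr).
\]
\item If $a<0$ and $h\ge1$, then
$\Nm_\ba(x)\equiv\Nm_{(0,a_1,\dots,a_h)}(x)\pmod{d_{h+1}}$. If $a<0$ and $h=0$, the
source of $\Nm_\ba$ is zero and the norm vanishes.
\end{enumerate}
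\end{theorem}

The proof is in Subsection~\ref{app:borel}.

\subsubsection{Norms in natural degrees}

For $p=2$ and $h\ge1$, the sign representation $\sigma_H$ induces to
$\lambda_{h-1}$. The isomorphism is unique up to homotopy.

\begin{proposition}\label{prop:natural}
For $x\in\pi^H_{V(\ba)}X$, the norm $N_H^G(x)\in\pi^G_{V(I\ba)}X$ has coordinates
\[
N_H^G(x)_i=\Nm_{(a_i,\dots,a_h)}(x_i)\quad(0\le i\le h),\qquad
N_H^G(x)_{h+1}=p^{a_h}x_h.
\]
The last one is zero if $a_h<0$. For $x\in\pi^H_{V(\ba)-\sigma_H}X$, the norm lies
in degree $V(I\ba-\one_{h-1})$. It is obtained by applying these formulas to
representatives of the $x_i$ and multiplying the $i$th coordinate by $d_{h-1-i}$.
\end{proposition}

\begin{proof}
For $i\le h$, \ref{G1} and \ref{G2} give
$\Rc^iN_H^G=N_{H/C_{p^i}}^{G/C_{p^i}}\Rc^i$. The map $X\to X^\rh$ preserves norms,
so the $i$th coordinate is the Borel norm of $x_i$. The last coordinate is
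$\Rc N_e^{C_p}(x_h)=\psi^p(x_h)$ by \ref{G3}. It equals $p^{a_h}x_h$ by
Lemma~\ref{lem:lift}.

In the second case, for $i<h$ the Borel class $x_i$ is $e_\sigma$ times the class
of a representative. Now use $N(e_\sigma)=e_{\Ind\sigma}$ and
Proposition~\ref{prop:green}(1). The representations $\sigma_H$ and
$\lambda_{h-1}$ have no $H$-fixed vectors, so the last two coordinates are
computed as before.
\end{proof}

\subsubsection{Norms in shifted degrees}

Write $\mathbb R[G/H]=1+\bar\rho$, with $1$ the diagonal. For $p=2$ we have
$\bar\rho=\sigma_G$. For odd $p$ we have
$\bar\rho=\bigoplus_{c=1}^{(p-1)/2}\lambda^{cp^h}$, and we identify its sphere with
that of $\frac{p-1}2\lambda_h$ by power maps. This identification preserves Euler
classes.

\begin{proposition}\label{prop:shifted}
The norm is additive in shifted degrees. Let $[z]\in\pi^H_{V(\ba)-1}X$, and put
$\nu_i=\nu(0,a_{i+1},\dots,a_h)$ for $i<h$. Then $N_H^G[z]=[w_0,\dots,w_{h-1},0]$,
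where
\[
\begin{array}{lll}
w_i=d_{h-i}^{(p-1)/2}\,\nu_i\,\varphi(z_i)&
\text{in degree }V\bigl(I\ba-\tfrac{p-1}2\one_h\bigr)-1&\text{if $p$ is odd},\\[4pt]
w_i=\nu_i\,\varphi(z_i)&\text{in degree }V(I\ba)-\sigma_G-1&\text{if }p=2.
\end{array}
\]
For $p=2$ and $[z]\in\pi^H_{V(\ba)-\sigma_H-1}X$, the norm lies in degree
$V(I\ba-\one_{h-1})-\sigma_G-1$ and has $w_i=d_{h-1-i}\,\nu_i\,\varphi(z_i)$.
\end{proposition}

\begin{proof}
The difference $N(x+y)-N(x)-N(y)$ is a transfer of a sum of products of $p$
conjugates of $x$ and $y$. These products vanish for shifted classes by
Proposition~\ref{prop:green}(2). So it is enough to treat one class
$\partial_iz_i$. Proposition~\ref{prop:boundary} gives
\[
N_H^G(\partial_iz_i)=\partial_i\bigl(e_{\bar\rho}\cdot
\nu_i(\varphi(z_i)-\xi_{h+1-i}\delta(z_i))\bigr).
\]
For odd $p$, the class $e_{\bar\rho}$ acts on $A/d_{h+1-i}$ as $d_{h-i}^{(p-1)/2}$.
For $p=2$ it acts as reduction modulo $\xi_{h+1-i}$. In both cases it kills
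$\xi_{h+1-i}$, which gives the formulas. A class in degree $V(\ba)-\sigma_H-1$ is
$e_{\sigma_H}$ times the class with the same coordinates, and
$N(e_{\sigma_H})=e_{\lambda_{h-1}}$.
\end{proof}

\subsection{Cyclotomic restriction}

\begin{proposition}\label{prop:cyc}
For $n\ge1$, cyclotomic restriction in the selected degrees is
\[
\Rc(x_0,\dots,x_n)=(x_1,\dots,x_n),\qquad
\Rc[z_0,\dots,z_{n-1}]=[z_1,\dots,z_{n-1}].
\]
\end{proposition}

\begin{proof}
The map $\Rc$ is induced by $Y\to\widetilde E\cF_0\wedge Y$ for
$Y=\bS^{-U}\wedge X$. On the diagram of Proposition~\ref{prop:compression}, this
map kills the first vertex and edge and is an equivalence on the other terms.
Their coordinates were defined through \ref{G1}.
\end{proof}

\subsection{Operations in arbitrary representation degrees}

For a map $g$ between virtual complex representation spheres of $G=C_{p^n}$ with
equal fixed-point dimensions, put $\deg g=(\deg\Phi^{C_{p^l}}g)_{0\le l\le n}$,
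using complex orientations. Let $\langle m\rangle$ be the element of the $p$-local
Burnside ring with marks $m=(m_0,\dots,m_n)$.

\begin{proposition}\label{prop:arbitrary}
The element $\langle m\rangle$ multiplies the $i$th coordinate by
\begin{equation}\label{eq:burnside}
m_n+\sum_{j=i}^{n-1}\frac{m_j-m_{j+1}}{p^{n-j}}\,\xi_{j-i+1}\cdots\xi_{n-i}.
\end{equation}
If $g,g':\bS^{V(\ba)}\to\bS^V$ are $p$-local equivalences, then
$g'^*=\langle\deg g'/\deg g\rangle g^*$. Identify the input of an operation with a
selected degree by $g$, and put $s=\deg g$. Then the formulas above hold when the
output is identified by the equivalence of the following degree:
\[
\begin{array}{ll}
\text{product with a class identified by $g'$:}&s\cdot\deg g',\\
\text{restriction to the subgroup of index $p$:}&(s_0,\dots,s_{n-1}),\\
\text{cyclotomic restriction:}&(s_1,\dots,s_n),\\
\text{norm from $C_{p^h}$ to $C_{p^{h+1}}$:}&
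(s_0^pm_0(\ba),\dots,s_h^pm_h(\ba),s_h).
\end{array}
\]
Transfers use the same pair of identifications as restrictions.
\end{proposition}

\begin{proof}
Comparing marks gives
$\langle m\rangle=m_n+\sum_{j<n}p^{j-n}(m_j-m_{j+1})[G/C_{p^j}]$. The orbit
$[G/C_{p^j}]$ is a transfer of $1$, which Proposition~\ref{prop:green}(3) computes.
This gives \eqref{eq:burnside}. The composite $g^{-1}g'$ is an element of the
Burnside ring, so it is determined by its marks. Finally, every operation is
natural in maps of spheres. The listed degrees are those of $g\wedge g'$,
$\res g$, $\Phi^{C_p}g$ and $N(g)\circ g_\ba$.
\end{proof}

A real isomorphism between two models of the same degree has degrees $\pm1$ on
fixed points, so the proposition also describes a change of model.

\appendix

\section{Homotopy fixed points and Tate spectra}\label{app:local}

Here $S$ is any quasiregular semiperfectoid ring.

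\subsection{The circle group}

For a virtual complex $\T$-representation $V$ put
$\Pi_V=\pi_0(\bS^{-V}\wedge X)^{h\T}$, and let $t=e_{\lambda_0}$. By \ref{P1} the
homotopy fixed point spectral sequence is concentrated in even degrees, so these
spectra are even. The cofiber sequence $\T_+\to\bS^0\to\bS^{\lambda_0}$ then gives
\[
0\to\Pi_{V+\lambda_0}\xrightarrow{\ t\ }\Pi_V\to\pi_{2\dim_{\mathbb C}V}X\to0.
\]
So $\Pi_\star$ embeds in $\Pi_\star[t^{-1}]$, with equality in degrees of dimension
at most $0$. The ring $\Pi_\star[t^{-1}]$ is the homotopy of the corresponding Tate
spectra. The Nygaard filtration is the filtration of this spectral sequence, so
$\Pi_{a\lambda_0}=\cN^at^{-a}$. If $\dim V=0$, any lift of $1\in\pi_0X$ to $\Pi_V$ is
a unit, because it induces an equivalence of underlying spectra.

By \cite[Lemma~II.4.2]{NS}, the cyclotomic Frobenius induces a ring map
$\varphi:\Pi_\star\to\Pi_\star[t^{-1}]$ which multiplies all weights by $p$. For
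$j\ge1$, let $t_j\in\Pi_{\lambda_{j-1}-\lambda_j}$ be the class of the map
$z\mapsto z^p$ from $\bS^{\lambda_{j-1}}$ to $\bS^{\lambda_j}$. Then
\[
e_{\lambda_j}=t\,t_1\cdots t_j,\qquad\varphi(t)=t\,t_1,\qquad\varphi(t_j)=t_{j+1}.
\]
Following \cite{SulTF}, define classes over $R$, and hence over $S$, by
\[
u_0=\xi_0t^{-1}\in\Pi_{\lambda_0},\qquad u_1=t\,\varphi(u_0),\qquad
u_{j+1}=\varphi(u_j)\quad(j\ge1).
\]
Over $R$, the product of $u_0$ with a unit of $\Pi_{2-\lambda_0}$ generates $\Pi_2$.
So $\varphi(u_0)$ is a unit of $\Pi_\star[t^{-1}]$ by \ref{P2}. For $j\ge1$ the class
$u_j$ has degree $\lambda_j-\lambda_{j-1}$, of dimension $0$. It is therefore a unit
of $\Pi_\star$. Applying $\varphi$ repeatedly to $tu_0=\xi_0$ gives $t_ju_j=\xi_j$.

For $\ba\in\Z^{r+1}$ we conclude that
\[
\Pi_{V(\ba)}=\cN^{a_0}w_\ba,\qquad w_\ba=t^{-a_0}u_1^{a_1}\cdots u_r^{a_r},\qquad
e_{\lambda_j}=d_j\,w_{-\one_j}.
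\]
We normalize the divided Frobenius by
\begin{equation}\label{eq:divided}
\varphi(xt^{-a})=\varphi_a(x)\,t^{-a}u_1^a\qquad(x\in\cN^a).
\end{equation}
The properties listed before \eqref{eq:delta} follow from
$\varphi(t)=\xi_1tu_1^{-1}$ and the definition of $u_1$.

\subsection{Finite subgroups}

\begin{proposition}\label{prop:finite}
Let $0\le r\le n$, $\ba\in\Z^{r+1}$ and $Y=\bS^{-V(\ba)}\wedge X$. Use $w_\ba$ as basis.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item We have $\pi_0Y^{hC_{p^r}}=\cN^{a_0}/d_r\cN^{a_0+1}$ and
$\pi_0Y^{tC_{p^r}}=A/d_r$. The canonical map is induced by the inclusion. If $d_r$
is a nonzerodivisor, both spectra are even. The Tate spectrum is even only in
this case.
\item For $r\ge1$, the map $(\Phi^{C_p}Y)^{hC_{p^{r-1}}}\to Y^{tC_{p^r}}$ induces
$\varphi_{a_1}$.
\item The class $e_{\lambda_j}$ acts as $d_j$. For $r\ge1$, restriction to
$C_{p^{r-1}}$ is reduction, and transfer from $C_{p^{r-1}}$ is multiplication by $\xi_r$.
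\end{enumerate}
\end{proposition}

\begin{proof}
(1) The sequence $(\T/C_{p^r})_+\to\bS^0\to\bS^{\lambda_r}$ gives a cofiber sequence
\[
(\bS^{-\lambda_r}\wedge Y)^{h\T}\xrightarrow{\ e_{\lambda_r}\ }Y^{h\T}
\longrightarrow Y^{hC_{p^r}}.
\]
The first two terms are even. On each even homotopy group the first map is
$d_r:\cN^{b+1}\to\cN^b$ for some $b$. So the even groups of the third term are the
cokernels of these maps, and the odd groups are their kernels. Inverting $t$ gives
the Tate spectrum.

(2) This map is the cyclotomic Frobenius followed by the Euler equivalence
$t^{a_1-a_0}$. By \eqref{eq:divided} it sends $xw_{(a_1,\dots,a_r)}$ to
$\varphi_{a_1}(x)w_\ba$.

(3) The first claim was shown above. For the other two, we first work over $R$.
On $C_{p^{r-1}}$ the representations $\lambda_{r-1}$ and $\lambda_r$ are trivial, and
$t_r$ restricts to $p$. So $p\cdot\res u_r=\xi_r=p$ in
$\Ainf(R)/\xi_0d_{r-1}$, by \eqref{eq:xi-p}. This ring is $p$-torsionfree, so
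$\res u_r=1$. Hence restriction preserves the bases.

The class $\tr(1)\in\Ainf(R)/\xi_0d_r$ restricts to $p$. It is killed by
$e_{\lambda_{r-1}}$, which means that $d_{r-1}\tr(1)\equiv0\pmod{d_r}$. So
$\tr(1)\equiv0\pmod{\xi_r}$. The element $\xi_r$ satisfies the same two
congruences, and Lemma~\ref{lem:transversal} gives $\tr(1)=\xi_r$. Both identities
map to $S$. Since restriction is surjective, the projection formula determines
the transfer.
\end{proof}

\section{Proofs for norms}\label{app:norms}

\subsection{Lifting to a \texorpdfstring{$p$}{p}-torsionfree ring}

\begin{lemma}\label{lem:lift}
There are a $p$-torsionfree quasiregular semiperfectoid $R$-algebra $S'$ and an
$R$-algebra map $S'\to S$ that is surjective on every $\cN^a$. Moreover, for
$a\ge0$ we have $\delta_a(\cN^a)\subseteq\cN^{pa}$, and $\psi^p$ acts on
$\pi_{2a}X_S$ as $p^a$.
\end{lemma}

\begin{proof}
Adjoin to $R$ one variable with all its $p$-power roots for each element of
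$S^\flat$, and $p$-complete. So we may assume that $R\to S$ is surjective, with
kernel $J$. For $f\in J$ write $f=c_f^\sharp+pr_f$ with $c_f\in R^\flat$ and
$r_f\in R$. Let $S'$ be the $p$-completion of
\[
R[y_f^{1/p^\infty}:f\in J]/(y_f+pr_f:f\in J).
\]
This quotient is free over $R$ on the monomials with exponents in $[0,1)$, and the
relations form a regular sequence. Hence $S'$ is $p$-torsionfree and $S'/p$ is
semiperfect. Modulo $p$, the complex $L_{S'/R}[-1]$ is free on the relations. So
$S'$ is quasiregular semiperfectoid.

Map $y_f^{1/p^k}$ to the image of $(c_f^{1/p^k})^\sharp$ in $S$. Then $S'\to S$ is
surjective. The class of the relation $y_f+pr_f$ goes to the class of $f$ in
$M/p=(J/J^2)/p$, so the map on the modules $M$ is surjective modulo $p$. By
\ref{P1} and Nakayama's lemma for derived $p$-complete modules, the map on each
$\gr^a$ is surjective. By completeness, so is the map on each $\cN^a$.

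The last two claims are natural in $S$, so we may prove them for $S'$. Equation
\eqref{eq:delta} gives $p\delta_a(x)\in\cN^{pa}$, and $A/\cN^{pa}$ is
$p$-torsionfree. This proves the first.

For the second (compare \cite[Lemma~5.3]{SulNew}), the map
$X_{S'}\to\HH(S';\Z_p)$ commutes with $\psi^p$. It is an isomorphism on homotopy
groups after inverting $p$, by \cite[Lemma~2.5]{BMS2}. The
Hochschild--Kostant--Rosenberg filtration gives
$\pi_{2a}\HH(S';\Z_p)=\pi_a(\wedge^aL_{S'/\Z_p})^\wedge_p$. The operation $\psi^p$ acts
on the $a$th graded piece as $p^a$, because it does so on $a$-forms of a
polynomial ring. Since $\pi_{2a}X_{S'}$ is $p$-torsionfree, the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:borel}}\label{app:borel}

For $h\ge1$ we have $N(e_{\lambda_0})=e_{\Ind\lambda_0}$, and power maps preserve
Euler classes. So the norm of $t$ is $t^p$. Multiplication by $t$ lowers $a_0$ by
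one and does not change the coefficient. This proves part (2) of the theorem.

The main step is the computation of the norm modulo transfers.

\begin{proposition}\label{prop:frobenius}
Let $S$ be $p$-torsionfree and $B=A/\xi_{h+1}$. Let $\Psi_\ba:\cN^{a_0}\to B$ be the
reduction of $\Nm_\ba$. If $a_0\ge0$, then in $B[1/p]$ we have
\[
\Psi_\ba(x)=\omega(\ba)\,\xi_0^{pa_0}\varphi_{a_0}(x).
\]
\end{proposition}

\begin{proof}
The ring $B$ is $p$-torsionfree by Lemma~\ref{lem:transversal}. Transfers are
multiples of $\xi_{h+1}$, so each $\Psi_\ba$ is additive. Also
$\Psi_{\ba+\ba'}(xx')=\Psi_\ba(x)\Psi_{\ba'}(x')$. In particular
$\Psi=\Psi_{(0,\dots,0)}$ is a ring map $A\to B$. We argue by induction on $h$.

Let $h=0$ and $a=a_0$. Then $x$ defines a class in $\pi_{2a}X$. By \ref{G3} and
Lemma~\ref{lem:lift}, its genuine norm has coordinates $(\Nm_{(a)}(x),p^ax)$. This
pair lies in $\ker\Delta_{V(pa,a)}$, so $\Psi_{(a)}(x)=p^a\varphi_a(x)$. This is the
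claim, since $\omega(a)=p^a\xi_0^{-pa}$.

Now let $h\ge1$.

\emph{Step 1: compatibility with Frobenius.}
The $G/C_p$-ring $\Phi^{C_p}(X^\rh)$ is Borel complete by
Proposition~\ref{prop:compression}(1). So the map
$X\simeq\Phi^{C_p}X\to\Phi^{C_p}(X^\rh)$ extends to a map of genuine commutative
rings $X^\rh\to\Phi^{C_p}(X^\rh)$. This is the map in
Proposition~\ref{prop:finite}(2), and it preserves norms. By \ref{G2}, so does the
canonical map to the Tate groups.

Let $\bb\in\Z^h$ with first entry $b\ge0$, and let $x\in\cN^b$. The Frobenius image
of $x$ in degree $V(\bb)$ is the canonical image of $y=\varphi_b(x)$ in degree
$V(0,\bb)$. Therefore
\[
\Nm_{(0,\bb)}(y)\equiv\varphi_{pb}\bigl(\Nm_\bb(x)\bigr)\pmod{d_{h+1}}.
\]
Multiply by $\xi_1^{pb}$ and reduce modulo $\xi_{h+1}$. Since
$\varphi(\omega(\bb))=\omega(0,\bb)$, the induction hypothesis gives
\[
\xi_1^{pb}\,\Psi_{(0,\bb)}(y)=\varphi\bigl(\Psi_\bb(x)\bigr)
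=\omega(0,\bb)\,\xi_1^{pb}\,\varphi(y).
\]
We may cancel $\xi_1^{pb}$. Taking $x=\xi_0^b$ gives
$\Psi_{(0,\bb)}(1)=\omega(0,\bb)$. Both sides of this identity are multiplicative in
$\bb$, so it holds for all $\bb\in\Z^h$. Since
$\Psi_{(0,\bb)}(y)=\Psi_{(0,\bb)}(1)\Psi(y)$, it follows that $\Psi=\varphi$ on
\[
D=\bigcup_{b\ge0}\varphi_b(\cN^b).
\]

\emph{Step 2: density.}
The union defining $D$ is increasing, because
$\varphi_{b+1}(\xi_0x)=\varphi_b(x)$. So $D$ is a subring of $A$, and it contains
$\xi_1$. Let $A'$ be the image of $A^{\mathrm{nc}}$ in $A$. By \ref{P3} we have
$A'\subseteq D+(p,\xi_1)A'$ and $A=A'+\cN^m$. Iterating the first inclusion gives
\[
A=D+(p,\xi_1)^mA+\cN^m\qquad\text{for all }m.
\]
Since $\xi_{h+1}\equiv p\pmod{\xi_0}$, we have $p\in\xi_0B$, and hence
$\xi_1,\xi_2\in\xi_0B$. The ring maps $\Psi$ and $\varphi$ both send $\xi_1$ to $\xi_2$.
So both send $(p,\xi_1)^mA$ into $\cN^mB$.

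Next, $\varphi(\cN^m)\subseteq\xi_1^mB\subseteq\cN^mB$. For $x\in\cN^m$, the identity
$N(t)=t^p$ gives $\Psi(x)=\Psi_{(m,0,\dots,0)}(x)\in\cN^{pm}B$. Therefore
$\Psi-\varphi$ takes values in $\bigcap_m\cN^mB$, which is zero by
Lemma~\ref{lem:transversal}(2). Thus $\Psi=\varphi$ on $A$.

\emph{Step 3: general degrees.}
Write $\ba=(a_0,\bb)$. Using $N(t)=t^p$ once more,
\[
\Psi_\ba(x)=\Psi_{(0,\bb)}(x)=\omega(0,\bb)\varphi(x)
=\omega(0,\bb)\,\xi_1^{a_0}\varphi_{a_0}(x).
\]
Finally, $\omega(\ba)=\omega(0,\bb)\,\xi_1^{a_0}\xi_0^{-pa_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:borel}\textup{(1)}]
The inclusion for $\delta_a$ is Lemma~\ref{lem:lift}, and the two expressions for the
norm agree by \eqref{eq:delta}.

The Weyl action on the homotopy of $X^\rh$ in complex degrees is trivial, so the
restriction of a norm is the $p$th power. The restriction of $g_\ba$ to $H$ is the
Burnside element with marks $m_l(\ba)$. Let $\beta\in\Ainf(R)/\xi_0d_h$ be its image,
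given by \eqref{eq:burnside} with $n=h$ and $i=0$. Then
$\beta\equiv m_l(\ba)\pmod{\xi_l}$ by Lemma~\ref{lem:xi}, and
\begin{equation}\label{eq:res-norm}
\Nm_\ba(x)\equiv\beta x^p\pmod{d_h\cN^{pa+1}}.
\end{equation}

Over $R$, the target of $\Nm_\ba$ is free on $\xi_0^{pa}$ over
$\Ainf(R)/\xi_0d_{h+1}$. Define $\nu(\ba)$ by
$\Nm_\ba(\xi_0^a)=\nu(\ba)\xi_0^{pa}$. By \eqref{eq:res-norm} we have
$\nu(\ba)\equiv\beta\pmod{\xi_0d_h}$, and by Proposition~\ref{prop:frobenius} we have
$\nu(\ba)\equiv\omega(\ba)\pmod{\xi_{h+1}}$. These are the stated congruences, and
they determine $\nu(\ba)$ by Lemma~\ref{lem:transversal}. It is a unit because it is
a unit modulo $\xi_0$.

Both sides of the formula for $\Nm_\ba(x)$ are natural in $S$. By
Lemma~\ref{lem:lift} we may therefore assume that $S$ is $p$-torsionfree. By
\eqref{eq:xi-p},
\[
(p-\xi_{h+1})\delta_a(x)\in\xi_0d_h\cN^{pa}\subseteq d_h\cN^{pa+1}.
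\]
So the first expression agrees with $\Nm_\ba(x)$ modulo $d_h\cN^{pa+1}$, by
\eqref{eq:res-norm}. The second agrees with it modulo $\xi_{h+1}A$, by
Proposition~\ref{prop:frobenius}. Lemma~\ref{lem:transversal} gives
\[
d_h\cN^{pa+1}\cap\xi_{h+1}A=d_h\bigl(\cN^{pa+1}\cap\xi_{h+1}A\bigr)
=d_{h+1}\cN^{pa+1},
\]
and the formula follows.
\end{proof}

\subsection{Norms of boundary classes}

Keep the notation of Proposition~\ref{prop:shifted}.

\begin{proposition}\label{prop:boundary}
For $i<h$ and $z\in T_i(V(\ba))=A/d_{h-i}$,
\[
N_H^G(\partial_iz)=\partial_i\bigl(e_{\bar\rho}\cdot
\nu_i(\varphi(z)-\xi_{h+1-i}\delta(z))\bigr).
\]
\end{proposition}

\begin{proof}
Put $E=E\cF_i$, $\widetilde E=\widetilde E\cF_i$ and $\widehat X=F(E_+,X)$. For a
pointed $G$-space $Z$, the norm $N_H^G\res_H^GZ$ is $Z^{\wedge G/H}$. It receives a
natural diagonal $\diag_Z$ from $Z$. Its fixed points are $(Z^L)^{\wedge p}$ for
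$L\le H$, and $Z^H$ for $L=G$. Since $H\notin\cF_i$, the diagonal is an equivalence
for $Z=E_+$, $\bS^0$ and $\widetilde E$.

For these $Z$ and any genuine commutative ring $Y$, the inverse of $\diag_Z$ and
the norm multiplication of $Y$ give a map $N_H^G(Z\wedge Y)\to Z\wedge Y$. These
maps define norms on homotopy groups. They are compatible with
$E_+\to\bS^0\to\widetilde E$ and with $X\to\widehat X$.

Let $c:\widetilde E\to\bS^1\wedge E_+$ be the collapse map. Naturality of the
diagonal gives
\[
N(c)\circ\diag_{\widetilde E}=(\diag_{\bS^1}\wedge\diag_{E_+})\circ c.
\]
The map $\diag_{\bS^1}:\bS^1\to\bS^{\mathbb R[G/H]}$ is the suspension of
$e_{\bar\rho}$. By Proposition~\ref{prop:compression}(2) we obtain
\[
N(\partial_iz)=\partial_i\bigl(e_{\bar\rho}N(z)\bigr),
\]
where $N(z)$ is formed in $\widetilde E\wedge\widehat X$. The universal sign in that
proposition cancels, because the norm is additive in shifted degrees.

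It remains to compute $N(z)$. Put $K=C_{p^i}$. By
Proposition~\ref{prop:compression}(2), the ring map
$X\simeq\Phi^KX\to\Phi^K\widehat X$ is the Borel completion for $G/K$. Also
$\widetilde E^K=\widetilde E(G/K)$. So by \ref{G2}, $N(z)$ is the norm from $H/K$ to
$G/K$ on $\widetilde E(G/K)\wedge X^\rh$, in degree $V(a_i,\dots,a_h)$. This norm is
multiplicative and extends the norm of $X^\rh$. The class $t$ is invertible here,
and $N(t)=t^p$ because $H/K$ is nontrivial. So we may assume that $a_i=0$. Then
$z$ lifts to $X^\rh$, and Theorem~\ref{thm:borel} gives
$N(z)=\nu_i(\varphi(z)-\xi_{h+1-i}\delta(z))$.
\end{proof}

\section{The computation for particular rings}\label{app:rings}

\subsection{The nonzerodivisor condition}

\begin{proposition}\label{prop:star}
Condition \eqref{star} holds for every $n$ in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $S$ is $p$-completely flat over a perfectoid ring $R_0$;
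\item $S$ is $p$-torsionfree;
\item $p$ is nilpotent in $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Case (b) is Lemma~\ref{lem:transversal}. Fix $j$ with $1\le j\le n$.

(a) Choose $R$ mapping to $R_0$. In $\Ainf(R_0)$ write $\xi_0=[\varpi]+pu$ with $u$ a
unit, and put $w=\varphi^j(u)/u$. If $c\in R_0^\flat$ and $c\varpi=0$, then
\[
[c]\xi_j=[c]\,p\,\varphi^j(u)=w\,[c]\xi_0.
\]
The snake lemma for $p$ and $\xi_0$ on $\Ainf(R_0)$ shows that the $p$-torsion
$R_0[p]$ consists of the elements $\theta(u[c])$ for such $c$. Moreover
$R_0[p^2]=R_0[p]$ \cite[Proposition~4.19]{BMS2}. Each $\gr^a$ is $p$-completely
flat over $R_0$, so $\gr^a[p^k]=R_0[p^k]\otimes_{R_0}\gr^a$ \cite[Lemma~4.7]{BMS2}.

Suppose that $x\in\cN^a$ and $\xi_jx=0$. The class $\bar x\in\gr^a$ is killed by $p$.
Hence $x=\sum_k[c_k]y_k+x'$ with $c_k\varpi=0$, $y_k\in\cN^a$ and $x'\in\cN^{a+1}$.
Then $w\xi_0(x-x')+\xi_jx'=0$, so
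\[
w\xi_0\bar x=-p\bar x'\qquad\text{in }\gr^{a+1}.
\]
It follows that $p^2\bar x'=0$, and therefore $p\bar x'=0$. So $\xi_0\bar x=0$, and
$\bar x=0$ by \ref{P1}. By induction $x\in\bigcap_a\cN^a=0$.

(c) Let $p^N=0$ in $S=A/\cN^1$. Then $p^N=\varphi(p^N)=\xi_1y$ with
$y=\varphi_1(p^N)$. Applying $\varphi^{j-1}$ shows that $\xi_j$ divides $p^N$. So it is
enough to prove that $p$ is a nonzerodivisor. Now $\xi_0$ is a nonzerodivisor by
\ref{P1}, and $\xi_1\equiv\xi_0^p\pmod p$. So it is enough to prove that $\xi_1$ is
nilpotent in $B=A/p$.

The $\delta$-structure lifts $A\to B$ to a ring map $\iota:A\to W(B)$. Let
$y_0,y_1,\dots$ be the Witt components of $\iota(y)$. In $W_N(B[1/\xi_1])$ the element
$\iota(\xi_1)$ is a unit and $p^N=0$. Hence a power of $\xi_1$ kills
$y_0,\dots,y_{N-1}$.

Let $B'=B/(\xi_1,y_0,\dots,y_{N-1})$, and let $\mathsf V$ denote Verschiebung. In
$W(B')$ we have $\iota(\xi_1)\in\mathsf VW(B')$ and $\iota(y)\in\mathsf V^NW(B')$. Since
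$B'$ is an $\F_p$-algebra, their product lies in $\mathsf V^{N+1}W(B')$. This product
is $p^N=\mathsf V^N(1)$, so $B'=0$. The element $\xi_1\in(p,\cN^1)$ lies in the
Jacobson radical of $A$. So $y_0,\dots,y_{N-1}$ generate the unit ideal of $B$, and
$\xi_1$ is nilpotent in $B$.
\end{proof}

\subsection{Perfectoid rings and explicit units}

Put $a^+=\max(a,0)$.

\begin{corollary}\label{cor:perfectoid}
Let $S$ be any perfectoid ring, so that $A=\Ainf(S)$. In degree $V(\ba)$ write
$x_i=\xi_0^{a_i^+}y_i$. Then $y_i$ lies in $A/\xi_0d_{n-i}$ if $a_i\ge0$, and in
$A/d_{n-i}$ if $a_i<0$. We have
\[
(\Delta y)_i=\xi_0^{a_i^+}y_i-\xi_1^{(-a_{i+1})^+}\varphi(y_{i+1}).
\]
The norm from $C_{p^h}$ to $C_{p^{h+1}}$ has coordinates
\[
\nu(a_i^+,a_{i+1},\dots,a_h)\bigl(\varphi(y_i)-\xi_{h+1-i}\delta(y_i)\bigr)
\quad(0\le i\le h)\qquad\text{and}\qquad p^{a_h}y_h.
\]
If $a_h<0$, the last two coordinates are zero.
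\end{corollary}

\begin{proof}
For $a\ge0$ we have $\varphi_a(\xi_0^ay)=\varphi(y)$. Since $A$ is $p$-torsionfree,
\eqref{eq:delta} gives $\delta_a(\xi_0^ay)=\xi_0^{pa}\delta(y)$. Substitute these in
Propositions~\ref{prop:groups} and~\ref{prop:natural}.
\end{proof}

\begin{example}\label{ex:cyclotomic}
Let $R=\Z_p[\zeta_{p^\infty}]^\wedge_p$ and $q=[(1,\zeta_p,\zeta_{p^2},\dots)]$. Write
$[r]_x=(x^r-1)/(x-1)$. The generator $\xi=[p]_{q^{1/p}}$ satisfies
Lemma~\ref{lem:xi} for all $n$. We claim that
\[
\nu(\ba)=\prod_{j=0}^h\Bigl(\frac{\kappa_j}{\kappa_{j-1}}\Bigr)^{a_j},
\qquad\text{where}\quad
\kappa_j=\prod_{r\in\Sigma_{h-j}}[r]_{q^{p^j}}\quad(-1\le j\le h).
\]
Modulo $\xi_l$, the element $q^{1/p}$ is a primitive $p^{l+1}$th root of unity. For
$l\le h$ this gives $\kappa_j\equiv\mu_{h-j}$ if $j\ge l$, and $\kappa_j\equiv1$ if
$j<l$. For $l=h+1$, the identity
$\prod_{\zeta^p=1}(\zeta x-1)=(-1)^{p-1}(x^p-1)$ gives
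$\kappa_j/\kappa_{j-1}\equiv\xi_{j+1}/\xi_j^p$ for $j<h$, and
$\kappa_h/\kappa_{h-1}\equiv p/\xi_h^p$. These are the congruences of
Theorem~\ref{thm:borel}.

An $\F_p$-algebra $S$ is an $R$-algebra with $q^{1/p}=1$ and $\xi_j=p$. For $a_0\ge0$,
the norm then becomes
\[
\Nm_\ba(x)=\prod_{j=0}^h\Bigl(\frac{\mu_{h-j}}{\mu_{h-j+1}}\Bigr)^{a_j}\cdot x^p.
\]
For instance, let $S=\F_p[z^{1/p^\infty}]/(z)$. Then $A$ is the Nygaard completion
of $A_{\mathrm{crys}}(S)$ \cite[Theorem~8.17]{BMS2}. The Teichm\"uller element $x=[z]$
lies in $\cN^1$, and $x^p/p$ lies in $\cN^p$ but not in $\cN^{p+1}$. So the norm to
$C_p$ of the class of $x$ in $\pi_2X$ is nonzero. Its restriction to the trivial
group and its cyclotomic restriction both vanish, because $x^p\in\cN^{p+1}$ and
$px\in\cN^2$.
\end{example}

\end{document}
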